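\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title{Stochastic direct-search and trust-region methods:\\ A balance condition and arbitrarily slow sample growth}
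\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many samples per iteration an accept/reject derivative-free method needs in order to minimize a locally Lipschitz function from independent noisy observations. Rinaldi, Vicente, and Zeffiro proved that $O(\Delta_k^{-2-\varepsilon})$ samples suffice when the noise has enough moments, where $\Delta_k$ is the stepsize or trust-region radius. We show that, if the stepsize is contracted only at the end of long stages, then any sample size that tends to infinity suffices, however slowly it grows. The noise only needs a finite moment of some order $r>1$. The proof replaces tail bounds on the estimates by an approximate detailed balance condition on the acceptance probabilities.

The conclusion is also stronger. Almost surely, if the iterates are bounded, every limit point is Clarke stationary, and is a local minimizer when the objective is semialgebraic. No density assumption on the directions and no restriction on the sufficient decrease parameter is needed. The sample size requirement is optimal: under Laplace noise, in dimension at least two, no accept/reject method with isotropic directions and a bounded sample size can converge to the minimizer.
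\end{abstract}

\section{Introduction}

The problem studied in this paper is
\[
\min_{x\in\R^n} f(x),
\]
with $f$ locally Lipschitz continuous and not necessarily differentiable. Values of $f$ are not available. An oracle returns independent samples $F(x,\xi)$, where $F$ is measurable and $\me_\xi[F(x,\xi)]=f(x)$.

At iteration $k$, the methods we consider generate a step $s_k$ whose length is at most the stepsize $\Delta_k$. They compute estimates $f_k$ and $f_k^g$ of $f(x_k)$ and $f(x_k+s_k)$, and move to $x_k+s_k$ if
\begin{equation}\label{eq:test}
f_k-f_k^g\ \ge\ \theta\n{s_k}^q ,
\end{equation}
where $\theta\ge0$ and $q>1$ are fixed. The question is how many samples these estimates require.

\subsection{A short review of sample sizes in stochastic derivative-free optimization}

The early analyses of stochastic trust-region and direct-search methods ask for estimates with errors of order $\Delta_k^2$. Under finite variance this costs $O(\Delta_k^{-4})$ samples \cite{storm,stomads}.

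The work closest to ours is that of Rinaldi, Vicente, and Zeffiro \cite{rvz}, who impose a tail bound on the error of the difference $f_k-f_k^g$. If the noise has a finite moment of order $q/(q-1)$, their bound is met with $O(\Delta_k^{-2q})$ samples for $q\le2$ and with $O(\Delta_k^{-q^2})$ samples for $q>2$ \cite[Theorem~2.4]{rvz}. Taking $q$ close to $1$ gives $O(\Delta_k^{-2-\varepsilon})$, at the price of a moment of order $1+2/\varepsilon$. With common random numbers and correlated errors the count becomes $O(\Delta_k^{-\varepsilon})$. For $\theta$ above a threshold that depends on the noise, they prove Clarke stationarity of the limits of those subsequences of unsuccessful iterations whose directions are dense in the unit sphere \cite[Theorems~3.3 and~4.6]{rvz}.

Later work has kept the accuracy of the estimates tied to the stepsize. Ding, Rinaldi, and Vicente \cite{drv} use sequential tests under Gaussian noise, with an expected sample size $O(\Delta_k^{-2-s})$ when the potential decrease has order $\Delta_k^s$, $s\in(0,2]$. Palmieri, Rinaldi, and Shashaani \cite{prs} obtain Clarke stationarity and complexity bounds for a direct search with extrapolation, under a tail bound of the same type and compactness of the iterates. All these counts for independent samples are at least of order $\Delta_k^{-2}$, which is what it takes to see a decrease of order $\Delta_k$ in a single comparison.

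A different tradition lets noisy comparisons play the role of a temperature. Ball, Fink, and Bowler \cite{bfb} observed that accepting a move on the sign of a noisy difference approximately satisfies detailed balance; see also \cite{bms}. Randomized rules that satisfy it exactly appear in \cite{cd,ym}. The convergence theorems for noisy simulated annealing in \cite{gm,gp,bg} concern finite state spaces and convergence in probability, and they suppress the sampling error at a prescribed rate. Zhou and Spall \cite{zs} prove almost sure convergence of a global random search that averages $k+1$ sub-Gaussian samples at iteration $k$. Finally, finite-difference stochastic approximation \cite{kw} uses a fixed number of samples per iteration, but it moves to points that it has not tested and lies outside the class studied here.

\subsection{The contributions of this paper}

Our main result, Corollary~\ref{cor:main}, decouples the sample size from the stepsize. Let $p$ be any function with $\limsup_{\delta\to0}p(\delta)=\infty$; for instance, $p(\delta)$ may grow like $\log\log(1/\delta)$. We keep the random directions and the test \eqref{eq:test} of \cite{rvz}, but we hold the stepsize constant over long stages. Then $p(\Delta_k)$ samples per point are enough. For additive noise with finite variance and a mildly regular law, the estimates are ordinary sample averages. For arbitrary noise with a finite moment of some order $r>1$, they are truncated averages with a random perturbation. The parameters do not depend on $f$, on $r$, or on the noise level, and $\theta$ is arbitrary. For Gaussian noise of known variance, one sample per point is enough.

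We also obtain more than Clarke stationarity. Call $x$ \emph{descent-free} if $f$ is constant on every compact connected set that contains $x$ and on which $f\le f(x)$. Almost surely on the event that the iterates are bounded, $f(X_k)$ converges and every limit point is descent-free. Such points are Clarke stationary. They are local minimizers if $f$ is semialgebraic, and global minimizers if $f$ is quasiconvex. The result covers coordinate directions and trust-region steps as well.

The condition on $p$ cannot be weakened. Under Laplace noise and for $n\ge2$, a method with isotropic directions and bounded sample size converges to the minimizer with probability zero, whatever its stepsize rule, acceptance rule, and memory (Theorem~\ref{t:lower}). The change of stepsize rule is needed too: with the rule of \cite{rvz}, averages of $o(\Delta_k^{-2})$ samples make the method stall (Proposition~\ref{p:stall}).

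Two limitations should be stated. First, these results concern the number of samples per iteration, which is the quantity studied in \cite{rvz}. Smaller steps require longer stages, and we claim no saving in the total number of samples. Second, boundedness of the iterates is proved only under growth conditions on $f$ (Proposition~\ref{p:bounded}).

The idea of noise as temperature is taken from \cite{bfb}. Our proofs adapt classical tools for reversible chains, namely a capacity bound in the style of \cite{kv}, a path argument in the style of \cite{hs}, and an entropy inequality \cite{dsc}. The notion of a shallow point used below is modeled on Hajek's depth \cite{hajek}.

\subsection{Outline of the paper}

Section~\ref{s:cond} introduces the balance condition and the estimates that satisfy it. Sections~\ref{s:ds} and~\ref{s:tr} analyze the direct-search and trust-region schemes. Section~\ref{s:lower} contains the lower bounds, and Section~\ref{s:concl} some open questions. The verification of the balance condition is deferred to the appendix.

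\section{A balance condition for function estimation}\label{s:cond}

The algorithms run in stages $j=j_0,j_0+1,\dots$, with $j_0\ge0$. Stage $j$ has an accuracy level $\eta_j$, a stepsize $\delta_j$, and an expected length $N_j$, where
\begin{equation}\label{eq:sched}
\eta_j=2^{-3^j},\qquad 0<\delta_j\le\eta_j^{(3n+4)/\min\{1,q-1\}},\qquad N_j=\frac{\eta_j^{-3n}}{\alpha_j\delta_j^2}.
\end{equation}
The number $\alpha_j\in(0,1]$ is the order of magnitude of the acceptance probability and will be specified together with the estimates. There is no lower bound on $\delta_j$. Since $\eta_{j+1}=\eta_j^3$,
\begin{equation}\label{eq:sums}
\sum_{i<j}\eta_i^{-1}\le2\eta_j^{-1/3},\qquad \sum_{i>j}\sqrt{\eta_i}\le2\eta_j^{3/2}.
\end{equation}

Estimates are computed from fresh samples, independently at the two points. Hence, given the past, the probability that \eqref{eq:test} holds in stage $j$ is a function $a_j(x,y)$ of the current point $x$ and the trial point $y$. Random iterates and directions are written $X_k$ and $G_k$, and their realizations $x_k$ and $g_k$. We denote by $\Omega_R$ the closed ball of radius $R$ about the origin and by $\Phi$ the standard normal distribution function.

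\subsection{The balance condition}

\begin{assumption}\label{ass:bal}
For every $R\ge2$ there are $C_R\ge1$, an index $J_R$, and numbers $\zeta_j\ge0$ with $\sum_jN_j\zeta_j<\infty$, for which the following holds. For each $j\ge J_R$ there are $T_j\in[\eta_j/C_R,\,C_R\eta_j]$ and Borel functions $w_j$, $b_j$ such that, for all $x,y\in\Omega_R$ with $\n{x-y}\le\delta_j$,
\begin{enumerate}[\upshape(i)]
\item $C_R^{-1}\le w_j(x)\,e^{f(x)/T_j}\le C_R$;
\item $w_j(x)b_j(x,y)=w_j(y)b_j(y,x)$ and $\alpha_j/C_R\le b_j(x,y)\le\min\{1,C_R\alpha_j\}$;
\item $|a_j(x,y)-b_j(x,y)|\le\zeta_j$.
\end{enumerate}
\end{assumption}

Thus the acceptance probabilities nearly satisfy detailed balance for a weight comparable to $e^{-f/T_j}$. The weight $w_j$ need not be continuous, which will allow the law of the noise to vary arbitrarily from point to point. We say that the assumption holds \emph{uniformly} if $f$ is globally Lipschitz and $C_R$, $J_R$, $\zeta_j$ can be chosen independently of $R$.

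\subsection{Sample sizes under the balance condition}

We consider two noise models.
\begin{enumerate}[(N1)]
\item $F(x,\xi)=f(x)+\xi$, where $\xi$ has mean zero, finite variance $\sigma^2>0$, and a characteristic function that is $O(|t|^{-\beta})$ as $|t|\to\infty$ for some $\beta>0$.
\item For some $r\in(1,2]$, the moment $\me|F(x,\xi)-f(x)|^r$ is bounded on bounded sets.
\end{enumerate}
The decay in (N1) holds for every density of bounded variation, so Gaussian, Laplace, and uniform noise are included. Model (N2) contains (N1) and all the finite moment oracles of \cite{rvz}.

Let $\bar F_p(x)$ be the average of $p$ samples at $x$, and let $W_k$ be independent standard exponential variables. Each of the following rules defines an estimator $\hat F$ and a shift for use in stage $j$, and sets
\[
f_k=\hat F(x_k)+\text{shift},\qquad f_k^g=\hat F(x_k+s_k).
\]
We write $p_j$ for the number of samples per point.
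\begin{enumerate}[(A)]
\item $\hat F=\bar F_{p_j}$ with $p_j=\eta_j^{-2}$. There is no shift, and $\alpha_j=1$.
\item $\hat F$ is the projection of $\bar F_{p_j}$ onto $[-1/\eta_j,1/\eta_j]$, with $p_j=\lceil\exp(\eta_j^{-3})\rceil$. The shift is $\eta_j(W_k-2\eta_j^{-2})$, and $\alpha_j=\exp(-2\eta_j^{-2})$.
\item $\hat F$ is the median of $2\lceil8\log N_j\rceil+1$ independent averages, each of $\lceil\eta_j^{-1-r/(r-1)}\rceil$ samples (the median of means \cite{ny}). The shift is $\eta_j(W_k-3)$, and $\alpha_j=1$.
\item $\hat F$ is a single sample. The shift is $-\sqrt2\,\sigma/\eta_j$, and $\alpha_j=\Phi(-1/\eta_j)$.
\end{enumerate}

\begin{theorem}\label{t:rules}
Assumption~\ref{ass:bal} holds for rule {\upshape(A)} under {\upshape(N1)}, for rules {\upshape(B)} and {\upshape(C)} under {\upshape(N2)}, and for rule {\upshape(D)} under additive $N(0,\sigma^2)$ noise. If $f$ is globally Lipschitz, it holds uniformly for {\upshape(A)} and {\upshape(D)}, and also for {\upshape(C)} when the moment in {\upshape(N2)} is bounded on $\R^n$.
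\end{theorem}

The proof is in the appendix. Its consequence for sample sizes is immediate.

\begin{corollary}\label{cor:samples}
Let $p:(0,\infty)\to\N$. If $\limsup_{\delta\to0}p(\delta)=\infty$, the stepsizes in \eqref{eq:sched} can be chosen so that rule {\upshape(A)} or {\upshape(B)} has $p_j\le p(\delta_j)$ for every $j$. The same is true of rule {\upshape(C)} if $\limsup_{\delta\to0}p(\delta)/\log(1/\delta)=\infty$.
\end{corollary}

\begin{proof}
In (A) and (B), $p_j$ does not depend on $\delta_j$. In (C) we have $N_j\le\delta_j^{-3}$, so $p_j$ is at most $\log(1/\delta_j)$ times a number that does not depend on $\delta_j$. In each case arbitrarily small values of $\delta_j$ meet the requirement.
\end{proof}

Rules (A) and (C) accept a trial point with probability bounded away from zero. Rule (B) accepts rarely, but it removes the logarithm in (C) and needs no knowledge of $r$.

\subsection{Comparison with existing conditions}

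The tail bound of \cite{rvz}, like the accuracy conditions of \cite{storm,stomads}, keeps the estimation error at the scale of the sufficient decrease, so that each decision is reliable. Under Assumption~\ref{ass:bal} the error may exceed the stepsize by an arbitrarily large factor. With rule (A), for instance, each decision is a coin toss with a bias of order at most $\delta_j/\eta_j$, and progress comes from the accumulation of these biases. The new condition is therefore not a relaxation of the tail bound. Indeed, \eqref{eq:test} with exact values satisfies the tail bound but in general violates Assumption~\ref{ass:bal}. An exact oracle does satisfy (N2), however, so it can be used with rules (B) and (C).

\section{A direct-search method for stochastic non-smooth functions}\label{s:ds}

\subsection{The direct-search scheme}

Let $\Nu$ be a finite family of symmetric probability measures on the closed unit ball, none of them concentrated on a hyperplane. The basic example is the single uniform distribution on the unit sphere. Another is the uniform distribution on the coordinate directions $\pm e_1,\dots,\pm e_n$. For $\nu\in\Nu$, the second moment of $\langle g,d\rangle$ is bounded below uniformly over unit vectors $d$. By symmetry there is thus $c_0\in(0,1)$ with
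\begin{equation}\label{eq:c0}
\nu\{g:\langle g,d\rangle\ge c_0\}\ge c_0\qquad\text{for all }\nu\in\Nu\text{ and }\n{d}=1 .
\end{equation}

For directions on the sphere, Algorithm~\ref{alg:ds} differs from \cite[Algorithm~1]{rvz} only in the stepsize update.

\begin{algorithm}[H]
\caption{\texttt{Stochastic direct search in stages}}\label{alg:ds}
\begin{algorithmic}[1]
\State Choose $x_0$, $\theta\ge0$, $q>1$, and parameters as in \eqref{eq:sched}. Set $k=0$.
\For{$j=j_0,j_0+1,\dots$}
\State Select $\nu_j\in\Nu$, using any past information.
\State Draw $M_j$ independently, with $\Pb(M_j\ge m)=(N_j/(N_j+1))^m$ for $m\ge0$.
\For{$M_j$ iterations}
\State Set $\Delta_k=\delta_j$, draw $g_k$ from $\nu_j$, and set $s_k=\Delta_kg_k$.
\State Compute estimates $f_k$ and $f_k^g$ at $x_k$ and $x_k+s_k$.
\State If \eqref{eq:test} holds, set $x_{k+1}=x_k+s_k$ (success). Otherwise set $x_{k+1}=x_k$.
\State Increase $k$ by one.
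\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

We have $\me[M_j]=N_j$. Almost surely all stages are finite and only finitely many are empty, so $\Delta_k\to0$. We write $Y_j$ for the iterate at the start of stage $j$.

\begin{assumption}\label{ass:start}
Either $X_0$ has a density, or $n\ge2$, the only element of $\Nu$ is the uniform distribution on the sphere, and $x_0$ is an arbitrary point.
\end{assumption}

\subsection{Convergence analysis under the balance condition}

We first record what it means to be descent-free.

\begin{proposition}\label{p:df}
Let $x$ be descent-free. Then
\begin{enumerate}[\upshape(i)]
\item $\limsup_{t\downarrow0}(f(x+td)-f(x))/t\ge0$ for every $d$, and so $x$ is Clarke stationary;
\item if $f$ is $C^2$ near $x$, then $\nabla f(x)=0$ and $\nabla^2f(x)\succeq0$;
\item if $f$ is semialgebraic, then $x$ is a local minimizer;
\item if $f$ is quasiconvex, then $x$ is a global minimizer.
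\end{enumerate}
\end{proposition}

\begin{proof}
If the inequality in (i) or the conclusion of (ii) fails, there is $d$ with $f(x+td)<f(x)$ for all small $t>0$, and a short segment contradicts the definition. The Clarke derivative $f^\circ(x;d)$ is at least the limsup in (i). For (iii) we use the curve selection lemma \cite[Theorem~2.5.5]{bcr}: if $x$ lies in the closure of a semialgebraic set $S$, there is a continuous curve $c:[0,1]\to\R^n$ with $c(0)=x$ and $c((0,1])\subset S$. It applies to $S=\{f<f(x)\}$ whenever $x$ is not a local minimizer. For (iv), take the segment from $x$ to a lower point.
\end{proof}

For example, the origin is Clarke stationary for $-|x|$ and for $x^3$, but it is not descent-free for either.

Assumptions~\ref{ass:bal} and~\ref{ass:start} are in force for the rest of this subsection. Let $\mathcal B_R$ be the event that all iterates lie in $\Omega_{R-1}$. Let $\mathcal S_J$ be the sure event if $X_0$ has a density, and otherwise the event that at least two successes occur before stage $J$.

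\begin{lemma}\label{l:ac}
The measure $\Pb(\mathcal S_J,\,Y_J\in\cdot\,)$ has a density $\rho_J$, and $\Pb(\mathcal B_R\setminus\mathcal S_J)\to0$ as $J\to\infty$. If Assumption~\ref{ass:bal} holds uniformly, then $\Pb(\mathcal S_J)\to1$.
\end{lemma}

\begin{proof}
Generate in advance an i.i.d.\ sequence $(G_k^\nu)_k$ for each $\nu\in\Nu$. Then $Y_J$ equals one of countably many variables of the form $X_0+\sum_{k\in I}\delta_{j_k}G_k^{\nu_k}$, with a finite set $I$ and labels $j_k,\nu_k$ that are deterministic. Each of these has a density if $X_0$ does. In the second case of Assumption~\ref{ass:start}, each of those with $|I|\ge2$ has a density, because a sum of two independent spherical steps is rotation invariant and its norm has a density. This proves the first claim.

By \eqref{eq:sched}, $\zeta_j/\alpha_j\le N_j\zeta_j\to0$. So for large $j$ every trial from a point of $\Omega_{R-1}$ succeeds with probability at least $c_j=\alpha_j/(2C_R)$. The probability that stage $j$ starts in $\Omega_{R-1}$ and contains no success is then at most $\me(1-c_j)^{M_j}=1/(1+N_jc_j)$, which tends to zero. Apply this to stages $J-2$ and $J-1$. In the uniform case the restriction to $\Omega_{R-1}$ is unnecessary.
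\end{proof}

\paragraph{A reversible comparison process.}
Fix $R\ge2$, $J\ge\max\{J_R,j_0\}$, and $D\ge1$. Let $\mathcal A$ be an event, determined before stage $J$, such that $\Pb(\mathcal A,\,Y_J\in\cdot\,)$ is supported in $\Omega_R$ and has a density bounded by $D$. Let $L\ge1$ be a Lipschitz constant of $f$ on $\Omega_R$. Below, $C$ denotes constants that depend only on $n,\Nu,L,C_R$, and $C'$ constants that may also depend on $R$ and $D$.

After enlarging the probability space, we may assume that iteration $k$ is successful exactly when $U_k\le a_j(X_k,X_k+\Delta_kG_k)$, where $U_k$ is uniform on $[0,1]$ and independent of the past and of $G_k$. On $\mathcal A$, define a process $\tX_k$ that starts stage $J$ at $Y_J$ and uses the same $\nu_j,M_j,G_k,U_k$. It accepts its trial point $y$ exactly when $y\in\Omega_R$ and $U_k\le b_j(\tX_k,y)$. Its stage starting points are denoted by $\tY_j$, and all probabilities that concern it are restricted to $\mathcal A$.

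While the two processes agree and the trial point is in $\Omega_R$, their decisions differ with probability at most $\zeta_j$ per iteration. Hence, outside an event of probability at most
\begin{equation}\label{eq:couple}
\varepsilon_J:=\sum_{j\ge J}N_j\zeta_j ,
\end{equation}
the two processes coincide for as long as either of them stays in $\Omega_{R-1}$.

Consider one stage $j\ge J$, condition on $\nu_j=\nu$, and drop the index $j$. The comparison process is a Markov chain on $\Omega_R$, with kernel $P$ say. By Assumption~\ref{ass:bal}(ii) and the symmetry of $\nu$, it is reversible for the measure $\pi(dx)=w(x)\,dx$. With inner products and norms in $L^2(\pi)$, put
\begin{align*}
\En(\phi,\chi)&=\langle\phi,(I-P)\chi\rangle\\
&=\frac12\iint\bigl(\phi(x+\delta g)-\phi(x)\bigr)\bigl(\chi(x+\delta g)-\chi(x)\bigr)\,b(x,x+\delta g)\,\pi(dx)\,\nu(dg),
\end{align*}
where the integral is over $x,\,x+\delta g\in\Omega_R$. We write $\En(\phi)=\En(\phi,\phi)$.

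If the stage starts from the measure $u_0\pi$, it ends in the measure $u\pi$, where $u=\me[P^Mu_0]$. Since $M$ is geometric,
\begin{equation}\label{eq:res}
u+N(I-P)u=u_0,\qquad 0\le u\le\n{u_0}_\infty .
\end{equation}
By Assumption~\ref{ass:bal}(i), $\sup w/\inf w\le\exp(CR/\eta)$. So \eqref{eq:res}, summed over $\nu\in\Nu$, shows that a stage multiplies the supremum of the Lebesgue density by at most $\exp(CR/\eta)$. By \eqref{eq:sums}, the law of $\tY_j$ has a density bounded by
\begin{equation}\label{eq:dens}
D_j:=D\exp\bigl(CR\,\eta_j^{-1/3}\bigr).
\end{equation}
This bound does not involve the stepsizes, and neither do the bounds in the next two lemmas. The first lemma says that the process hardly climbs during a stage.

\begin{lemma}\label{l:climb}
There is $J_1$, depending only on $n,\Nu,L,C_R$, such that for $j\ge\max\{J,J_1\}$ the following holds. The probability that $f(\tX_k)>f(\tY_j)+R\sqrt{\eta_j}$ at some time of stage $j$, its end included, is at most
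\[
\sqrt D\,\exp\Bigl(-\frac{R}{4C_R\sqrt{\eta_j}}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\gamma=R\sqrt\eta$. For $\nu\in\Nu$ and $h\in\eta\mathbb Z$, let $u_0\pi$ be the law of $\tY_j$ restricted to the event $\{\nu_j=\nu,\ h-\eta<f(\tY_j)\le h\}$. At most $CR/\eta$ pairs $(\nu,h)$ give a nonzero measure. We have $u_0\le C_RD_je^{h/T}$ and $\int u_0\,d\pi\le1$, so
\[
\n{u_0}^2\le C_RD_je^{h/T}.
\]

A climb of more than $\gamma$ requires a visit to $A=\{x\in\Omega_R:f(x)\ge h+\gamma-\eta\}$. Let $\psi(x)$ be the probability that the chain started at $x$ visits $A$ at one of the times $0,\dots,M$. Then $\psi=1$ on $A$, and $\psi+N(I-P)\psi=0$ off $A$. Define
\[
\phi=\min\bigl\{1,\ (f-h-\gamma+2\eta)_+/\eta\bigr\}.
\]
Since $\phi-\psi$ vanishes on $A$, it is orthogonal to $\psi$ for the inner product $\langle\cdot,\cdot\rangle+N\En(\cdot,\cdot)$. Therefore $\n\psi^2\le\n\phi^2+N\En(\phi)$.

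The function $\phi$ is $(L/\eta)$-Lipschitz. Only points with $f(x)\ge h+\gamma-2\eta-L\delta$ contribute to $\n\phi^2$ and $\En(\phi)$, and at these points $w(x)\le Ce^{-(h+\gamma)/T}$. Using $b\le C_R\alpha$ and $N\alpha\delta^2=\eta^{-3n}$, we get
\[
\n\psi^2\le CR^n\bigl(1+N\alpha\delta^2\eta^{-2}\bigr)e^{-(h+\gamma)/T}\le CR^n\eta^{-3n-2}e^{-(h+\gamma)/T}.
\]
The pair $(\nu,h)$ thus contributes a probability of at most
\[
\langle u_0,\psi\rangle\le C\bigl(D_jR^n\eta^{-3n-2}\bigr)^{1/2}e^{-\gamma/(2T)}.
\]
Sum over the pairs, and use \eqref{eq:dens} and $T\le C_R\eta$. The total is at most
\[
\sqrt D\exp\bigl(CR\eta^{-1/3}-R\eta^{-1/2}/(2C_R)\bigr),
\]
which gives the claim for small $\eta$.
\end{proof}

Call $x\in\Omega_{R-1}$ \emph{$j$-shallow} if there are a connected set $K\subset\Omega_{R-1}$ containing $x$ and a point $z\in K$ such that
\begin{equation}\label{eq:shallow}
f\le f(x)+\eta_j\ \text{ on }K,\qquad f(z)\le f(x)-\sqrt{\eta_j}.
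\end{equation}
The second lemma says that a stage rarely ends at such a point.

\begin{lemma}\label{l:deep}
For all large $j$ there is a Borel set $\Sigma_j$ that contains all $j$-shallow points and satisfies $\Pb(\tY_{j+1}\in\Sigma_j)\le C'\eta_j$.
\end{lemma}

\begin{proof}
Tile $\R^n$ by closed cubes of side $\eta$. At most $C'\eta^{-n}$ of them meet $\Omega_{R-1}$. Let $\Sigma_j$ be the union of those that contain a $j$-shallow point. Fix $\nu\in\Nu$, let $u_0\pi$ be the law of $\tY_j$ restricted to $\{\nu_j=\nu\}$, and let $u$ be as in \eqref{eq:res}. It suffices to prove that
\begin{equation}\label{eq:cube}
\int_Qu\,d\pi\le C'\eta^{n+1}
\end{equation}
for each cube $Q$ that contains a $j$-shallow point.

\emph{Step 1: an energy bound.} Put $v=u+1/\pi(\Omega_R)$ and $\phi=\sqrt v$, so that $\n\phi^2\le2$. The function $\ell=\log(1+\pi(\Omega_R)u)$ is nonnegative, and $\ell\le C'/\eta$ because
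\[
\pi(\Omega_R)\n{u_0}_\infty\le C'D_j\,\sup w/\inf w .
\]
Take the inner product of \eqref{eq:res} with $\ell$, and use the inequality $(s-t)(\log s-\log t)\ge4(\sqrt s-\sqrt t)^2$ for $s,t>0$. This gives
\begin{equation}\label{eq:energy}
4N\En(\phi)\le N\En(v,\log v)=\langle u_0-u,\ell\rangle\le\langle u_0,\ell\rangle\le C'/\eta .
\end{equation}

\emph{Step 2: a random path.} Let $x\in Q$ be $j$-shallow, with $K$ and $z$ as in \eqref{eq:shallow}. Since $K$ is connected, a cube containing $x$ is joined to a cube containing $z$ by a chain of distinct cubes that meet $K$, in which consecutive cubes intersect. We thus obtain at most $C'\eta^{-n}$ points of $K$, the first being $x$ and the last $z$, with consecutive distances at most $2\sqrt n\,\eta$.

We steer an auxiliary walk from $x$ towards these points in turn. Suppose that the current target is at distance $t\ge\delta/c_0$ in the unit direction $d$. The walk then takes the step $\delta g$, where $g$ has the law $\nu$ conditioned on $\langle g,d\rangle\ge c_0$. The new squared distance is at most
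\[
t^2-2c_0\delta t+\delta^2\le t^2-c_0\delta t\le(t-c_0\delta/2)^2 .
\]
Once $t<\delta/c_0$, the walk passes to the next target. Each target therefore takes at most $C\eta/\delta$ steps, and the walk stays within distance $C\eta$ of $K$.

Padding with zero steps, we obtain random displacements $0=S_0,S_1,\dots,S_m$, with a deterministic $m\le C'\eta^{1-n}/\delta$ and with $\n{x+S_m-z}<\delta/c_0$. By \eqref{eq:c0}, given the past, $(S_{i+1}-S_i)/\delta$ is either a padding step or has a law bounded by $\nu/c_0$.

\emph{Step 3: transport along the path.} For $y\in Q$, every point $y+S_i$ is within $C\eta$ of $K$. For large $j$ it therefore lies in $\Omega_R$, at distance more than $\delta$ from the boundary. By \eqref{eq:shallow}, the Lipschitz property, and Assumption~\ref{ass:bal}(i),
\[
w(y)\le C\,w(y+S_i)\quad(0\le i\le m),\qquad w(y)\le Ce^{-\sqrt\eta/T}\,w(y+S_m).
\]
By the Cauchy--Schwarz inequality,
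\[
u(y)\le\phi(y)^2\le2\phi(y+S_m)^2+2m\sum_{i<m}\bigl(\phi(y+S_{i+1})-\phi(y+S_i)\bigr)^2 .
\]
Multiply by $w(y)$, integrate over $y\in Q$, and take the expectation over the path. After the change of variable $y\mapsto y+S_m$, the first term contributes at most $Ce^{-\sqrt\eta/T}\n\phi^2$. For the $i$-th summand, condition on $S_0,\dots,S_i$ and change variable $y\mapsto y+S_i$. Since $b\ge\alpha/C_R$, its expected integral is at most $C\En(\phi)/\alpha$. With \eqref{eq:energy} and \eqref{eq:sched} we conclude that
\[
\int_Qu\,d\pi\le Ce^{-\sqrt\eta/T}+\frac{Cm^2\En(\phi)}{\alpha}\le Ce^{-1/(C_R\sqrt\eta)}+\frac{C'\eta^{1-2n}}{N\alpha\delta^2}\le C'\eta^{n+1}.
\]
This is \eqref{eq:cube}.
\end{proof}

We can now prove convergence.

\begin{theorem}\label{t:conv}
Let Assumptions~\ref{ass:bal} and~\ref{ass:start} hold. Then, almost surely on the event that $\{X_k\}$ is bounded, $f(X_k)$ converges and every limit point of $\{X_k\}$ is descent-free.
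\end{theorem}

\begin{proof}
Fix an integer $R\ge2$. We show that, almost surely on $\mathcal B_R$, the following holds:
\begin{enumerate}[$(*)$]
\item $f(X_k)$ converges, and if $x^*$ is a limit point and $K\subset\Omega_{R-1}$ is a connected set containing $x^*$ on which $f\le f(x^*)$, then $f$ is constant on $K$.
\end{enumerate}
The theorem follows because the events $\mathcal B_R$ increase with $R$ and every compact set lies in some $\Omega_{R-1}$.

Use the comparison process with $\mathcal A=\mathcal S_J\cap\{Y_J\in\Omega_R,\ \rho_J(Y_J)\le D\}$. By Lemmas~\ref{l:climb} and~\ref{l:deep} and the Borel--Cantelli lemma, almost surely on $\mathcal A$, for all large $j$ the process $\tX_k$ climbs by at most $R\sqrt{\eta_j}$ in stage $j$ and $\tY_{j+1}$ is not $j$-shallow. Consider such an outcome in $\mathcal B_R$ for which the two processes coincide, and let $x^*$ and $K$ be as in $(*)$.

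Let $\Gamma_j$ be the closure of the polygonal line through the iterates from $Y_{j+1}$ onwards. It is a connected subset of $\Omega_{R-1}$ and contains $Y_{j+1}$ and $x^*$. By \eqref{eq:sums}, for large $j$,
\[
f\le f(Y_{j+1})+R\sum_{i>j}\sqrt{\eta_i}+L\eta_{j+1}\le f(Y_{j+1})+\eta_j\qquad\text{on }\Gamma_j .
\]
The same bound holds on $K$, where $f\le f(x^*)$. The set $\Gamma_j\cup K$ is connected and $Y_{j+1}$ is not $j$-shallow, so $f>f(Y_{j+1})-\sqrt{\eta_j}$ on $\Gamma_j\cup K$. The oscillation of $f$ on $\Gamma_j\cup K$ is therefore at most $2\sqrt{\eta_j}$ for all large $j$. This proves $(*)$ for the outcome considered; for the convergence of $f(X_k)$, take $K=\{x^*\}$.

Letting $D\to\infty$, we find that $(*)$ fails on $\mathcal B_R$ with probability at most $\Pb(\mathcal B_R\setminus\mathcal S_J)+\varepsilon_J$. This tends to zero as $J\to\infty$, by Lemma~\ref{l:ac} and \eqref{eq:couple}.
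\end{proof}

Boundedness of the iterates is often assumed in this literature \cite{stomads,prs}. Here it follows from growth conditions.

\begin{proposition}\label{p:bounded}
Let Assumptions~\ref{ass:bal} and~\ref{ass:start} hold.
\begin{enumerate}[\upshape(i)]
\item If Assumption~\ref{ass:bal} holds uniformly and $f(x)\ge c_1\n x-c_2$ for some $c_1,c_2>0$, then $\{X_k\}$ is almost surely bounded.
\item If $f$ has bounded sublevel sets and $X_0$ has a fixed bounded density with compact support, then the probability that $\{X_k\}$ is bounded tends to $1$ as $j_0\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Now $L$, $C_R$, $J_R$, $J_1$, and $\varepsilon_J$ do not depend on $R$. Take $J\ge\max\{j_0,J_R,J_1\}$ with $\sum_{j\ge J}\sqrt{\eta_j}\le c_1/2$, and let $\mathcal A=\mathcal S_J\cap\{\n{Y_J}\le D,\ \rho_J(Y_J)\le D\}$. Use the comparison process on $\Omega_R$ with $R\ge D$. If none of the climbs in Lemma~\ref{l:climb} occurs, then
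\[
c_1\n{\tX_k}-c_2\le\max_{\Omega_D}f+c_1R/2\qquad\text{for all }k ,
\]
so for large $R$ the process stays in $\Omega_{R-1}$. The probability that one of the climbs occurs tends to zero as $R\to\infty$. Hence the iterates are unbounded on $\mathcal A$ with probability at most $\varepsilon_J$. Let $D\to\infty$ and then $J\to\infty$, using Lemma~\ref{l:ac}.

(ii) Let $h$ be the maximum of $f$ on the support of $X_0$, and fix $R$ with $\{f\le h+1\}\subset\Omega_{R-1}$. Take $J=j_0$ and let $\mathcal A$ be the sure event. For large $j_0$ we have $R\sum_{j\ge j_0}\sqrt{\eta_j}\le1$, so the comparison process stays in $\Omega_{R-1}$ unless one of the climbs in Lemma~\ref{l:climb} occurs. Their total probability and $\varepsilon_{j_0}$ both tend to zero.
\end{proof}

Theorem~\ref{t:rules}, Corollary~\ref{cor:samples}, Proposition~\ref{p:df}, and Theorem~\ref{t:conv} combine into our main result.

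\begin{corollary}\label{cor:main}
Let $p:(0,\infty)\to\N$ satisfy $\limsup_{\delta\to0}p(\delta)=\infty$, and let $\theta\ge0$, $q>1$. Use rule {\upshape(A)} under {\upshape(N1)}, or rule {\upshape(B)} under {\upshape(N2)}. There are stepsizes $\delta_j$, depending only on $n$, $q$, $p$, and the rule, such that:
\begin{enumerate}[\upshape(i)]
\item iteration $k$ of Algorithm~\ref{alg:ds} takes at most $p(\Delta_k)$ samples at each of its two points;
\item for every locally Lipschitz $f$ and every start satisfying Assumption~\ref{ass:start}, almost surely on the event that the iterates are bounded, $f(X_k)$ converges and all limit points are descent-free. In particular, they are Clarke stationary, and they are local minimizers if $f$ is semialgebraic.
\end{enumerate}
Under additive Gaussian noise of known variance, rule {\upshape(D)} gives {\upshape(ii)} with one sample per point.
\end{corollary}

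\begin{remark}
The sample size can also be made to grow arbitrarily slowly in the iteration counter. Indeed, $\Pb(M_j<1/\delta_j)\le2\delta_j$, so almost surely, for all large $j$, stage $j+1$ starts after iteration $1/\delta_j$. In rules (A) and (B) the number $p_{j+1}$ is known before $\delta_j$ is chosen. Given any sequence $\tilde p_k\to\infty$, we can therefore arrange that iteration $k$ takes at most $\tilde p_k$ samples per point for all large $k$, almost surely.
\end{remark}

\section{A trust-region method for stochastic non-smooth functions}\label{s:tr}

\subsection{The trust-region scheme}

As in \cite[Algorithm~2]{rvz}, the step minimizes a quadratic model with a random linear term. For a linear term of unit norm, the Hessian condition \cite[Assumption~4.1]{rvz} says that the matrices $\Delta_kB_k$ are bounded. We ask in addition that they be constant during a stage and belong to a finite set $\mathcal H$ of symmetric matrices. Such a set is obtained from a bounded one by rounding the entries to a fixed precision. Following \cite{rvz}, we do not count samples that may be spent on choosing the Hessian.

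\begin{algorithm}[H]
\caption{\texttt{Stochastic trust region in stages}}\label{alg:tr}
\begin{algorithmic}
\State Run Algorithm~\ref{alg:ds} with lines 3 and 6 replaced as follows.
\State $3'$: Select $H_j\in\mathcal H$, using any past information.
\State $6'$: Set $\Delta_k=\delta_j$ and $B_k=H_j/\delta_j$, draw $g_k$ uniformly on the unit sphere, and compute
\[
s_k\in\operatorname*{arg\,min}_{\n s\le\Delta_k}\ g_k^\top s+\tfrac12s^\top B_ks .
\]
\end{algorithmic}
\end{algorithm}

\subsection{Convergence analysis under the balance condition}

\begin{theorem}\label{t:tr}
If $X_0$ has a density, then Theorem~\ref{t:conv}, Proposition~\ref{p:bounded}, and Corollary~\ref{cor:main} hold for Algorithm~\ref{alg:tr}.
\end{theorem}

\begin{proof}
We have $s_k=\delta_jv$, where $v$ minimizes $g^\top v+\frac12v^\top Hv$ over the unit ball, with $g=g_k$ and $H=H_j$. By \cite{ms}, a minimizer satisfies $(H+\lambda I)v=-g$ and $\lambda(1-\n v)=0$ for some $\lambda\ge0$ with $H+\lambda I\succeq0$, and it is the only minimizer if $H+\lambda I\succ0$.

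Work in an orthonormal eigenbasis of $H$. Almost surely no coordinate of $g$ vanishes, which forces $H+\lambda I\succ0$. Then $v$ is unique, it is an odd function of $g$, and each of its coordinates has the sign opposite to the corresponding coordinate of $g$. The law $\nu_H$ of $v$ is therefore symmetric and charges every open orthant, so it is not concentrated on a hyperplane. Thus Algorithm~\ref{alg:tr} is Algorithm~\ref{alg:ds} with $\Nu=\{\nu_H:H\in\mathcal H\}$.
\end{proof}

\section{Lower bounds on the sample size}\label{s:lower}

\subsection{Bounded sample sizes are not enough}

An \emph{isotropic scheme} is a method that starts from a given point $x_0$ and performs iterations of the following form. It chooses $\Delta_k>0$ from the information $\mathcal G_k$ gathered so far, and draws $G_k$ uniformly on the sphere, independently of $\mathcal G_k$. It then samples at $X_k$ and $X_k+\Delta_kG_k$, possibly sequentially, and sets $X_{k+1}$ equal to one of these two points. The sampling and the decision may depend on $\mathcal G_k$, on the new samples, and on independent randomness. They may depend on $G_k$ only through the samples. This class contains Algorithm~\ref{alg:ds} and \cite[Algorithm~1]{rvz} with uniform directions, as well as the direct search of \cite{drv}.

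\begin{theorem}\label{t:lower}
Let $n\ge2$, let $f$ be locally Lipschitz, and let $F(x,\xi)=f(x)+\xi$, where $\xi$ has density $\frac12e^{-|t|}$. Suppose that there are $\bar p,\bar\delta>0$ such that an isotropic scheme takes at most $\bar p$ samples per point whenever $\Delta_k\le\bar\delta$. Then $\Pb(X_k\to x^*)=0$ for every $x^*\ne x_0$.
\end{theorem}

\begin{proof}
We may take $x^*=0$. Since $n\ge2$, almost surely no iterate equals $0$. Let $L$ be a Lipschitz constant of $f$ on the unit ball, and put
\[
V(x)=\log\max\{1,\log(1/\n x)\}\ge0 .
\]
We claim that there is $\varrho>0$ such that
\begin{equation}\label{eq:super}
\me[V(X_{k+1})\mid\mathcal G_k]\le V(X_k)\qquad\text{whenever }\n{X_k}\le\varrho .
\end{equation}
Write $x=X_k$ and $\delta=\Delta_k$. If $\delta\ge2\n x$, then $\n{x+\delta G_k}\ge\n x$ and there is nothing to prove. Otherwise put
\[
t=\delta/\n x\in(0,2),\qquad \ell=\log(1/\n x),\qquad d=x/\n x,\qquad Z=-\log\n{d+tG_k}.
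\]
Take $\varrho$ so small that $\ell\ge3$, $\delta\le\bar\delta$, and $\bar pL\delta\le1$. Since $Z\ge-\log3$, a move to the trial point changes $V$ by $H=\log(1+Z/\ell)$. With $Z_-=\max\{0,-Z\}$,
\[
|H|\le\frac{2|Z|}{\ell},\qquad H\le\frac Z\ell-\frac{Z_-^2}{2\ell^2}.
\]

All expectations below are over $G_k$. The function $\log\n\cdot$ is subharmonic for $n\ge2$, so $\me Z\le0$. As $Z_-\le t$, it follows that $\me|Z|\le2t$. On the event $\langle G_k,d\rangle\ge1/2$, which has probability $c_n>0$, we have $Z_-\ge\log(1+t/2)\ge t/4$. Hence
\[
\me H\le-\frac{c_nt^2}{32\,\ell^2},\qquad \me|H|\le\frac{4t}{\ell}.
\]

Let $a(g)$ be the probability of moving, given $\mathcal G_k$ and $G_k=g$. Let $\bar a$ be the value it would have if the samples at the trial point were drawn at $x$ instead; this does not depend on $g$. For $\bar p$ Laplace samples, the likelihood ratio between the two situations lies between $e^{-\bar pL\delta}$ and $e^{\bar pL\delta}$. So $|a(g)-\bar a|\le2\bar pL\delta\,\bar a$, and
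\[
\me[a(G_k)H]\le\bar a\Bigl(-\frac{c_nt^2}{32\,\ell^2}+\frac{8\bar pL\delta t}{\ell}\Bigr)=\frac{\bar a\,t^2}{\ell^2}\Bigl(-\frac{c_n}{32}+8\bar pL\n x\,\ell\Bigr).
\]
This is nonpositive for small $\varrho$, because $\n x\,\ell\to0$ as $x\to0$. This proves \eqref{eq:super}.

For each $m$, stop the sequence $\{V(X_k)\}_{k\ge m}$ at the first $k\ge m$ with $\n{X_k}>\varrho$. Conditionally on $\mathcal G_m$, this is a nonnegative supermartingale, so it is almost surely bounded. If $X_k\to0$, then for some $m$ the sequence is never stopped and tends to infinity. That event therefore has probability zero.
\end{proof}

If $f$ has exactly one Clarke stationary point and $x_0$ is not that point, the iterates are thus almost surely unbounded or have a non-stationary limit point. The upper and lower bounds meet on a single instance.

\begin{corollary}\label{cor:sharp}
Let $n\ge2$, $f(x)=\n x$, and $x_0\ne0$, with noise as in Theorem~\ref{t:lower}. An isotropic scheme that takes at most $p(\Delta_k)$ samples per point and converges to $0$ with positive probability exists if and only if $\limsup_{\delta\to0}p(\delta)=\infty$. In that case Algorithm~\ref{alg:ds} with rule {\upshape(A)} converges to $0$ almost surely.
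\end{corollary}

\begin{proof}
Laplace noise satisfies (N1). Apply Theorem~\ref{t:lower} in one direction, and Theorem~\ref{t:rules}, Proposition~\ref{p:bounded}(i), and Corollary~\ref{cor:main} in the other.
\end{proof}

\subsection{The original stepsize rule cannot go below $\Delta_k^{-2}$}

In \cite{rvz} the stepsize is multiplied by $\bar\tau\in[1,1+\tau]$ after a success and by $1-\tau$ after a failure, with $\tau\in(0,1)$ fixed. With too few samples this makes the stepsize collapse. The same mechanism underlies the non-convergence results of Huang and Zhang \cite{hz} for probabilistic direct search.

\begin{proposition}\label{p:stall}
Let $f$ be $L$-Lipschitz, with additive standard normal noise. Use the above stepsize rule and the test \eqref{eq:test} with averages of $p(\Delta_k)$ fresh samples, where $\delta^2p(\delta)\to0$ as $\delta\to0$. Let the steps satisfy $\n{s_k}\le\Delta_k$ and be chosen in any way before the samples are drawn. Then, for every $\varepsilon>0$, the probability that $\sum_k\Delta_k\le\varepsilon$ tends to $1$ as $\Delta_0\to0$.
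\end{proposition}

\begin{proof}
The conditional probability of success is at most $\Phi\bigl(L\Delta_k\sqrt{p(\Delta_k)/2}\bigr)$, which tends to $1/2$ as $\Delta_k\to0$. Moreover, $\frac12(\sqrt{1+\tau}+\sqrt{1-\tau})<1$. So there are $\bar\delta>0$ and $\lambda<1$ such that the conditional mean of $\sqrt{\Delta_{k+1}}$ is at most $\lambda\sqrt{\Delta_k}$ whenever $\Delta_k\le\bar\delta$.

We may assume $\varepsilon\le\bar\delta$. If $\kappa$ is the first index with $\Delta_\kappa>\bar\delta$, then $\me\sum_{k\le\kappa}\sqrt{\Delta_k}\le\sqrt{\Delta_0}/(1-\lambda)$. By Markov's inequality, this sum is at most $\sqrt\varepsilon$ with probability at least $1-\sqrt{\Delta_0/\varepsilon}/(1-\lambda)$. On that event $\kappa=\infty$ and $\sum_k\Delta_k\le\varepsilon$.
\end{proof}

The iterates then converge to a point within distance $\varepsilon$ of $x_0$, whether or not there is a stationary point nearby.

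\section{Concluding remarks and future work}\label{s:concl}

Convergence of an accept/reject method does not require its individual decisions to be reliable. Once the stepsize is contracted slowly, it is enough that the sample size be unbounded, and for isotropic schemes this is also necessary in general. The randomness of the decisions even strengthens the conclusion, since it carries the iterates away from stationary points that admit a descending path.

The schedule \eqref{eq:sched} was chosen to keep the proofs short and is not meant for computation. A natural next step is an adaptive stepsize rule with the same guarantees and a good bound on the total number of samples. We also do not know whether the logarithm in rule (C) can be removed under (N2) while keeping the acceptance probability bounded away from zero. Finally, the trust-region analysis does not cover model Hessians that change at every iteration, since these destroy reversibility.

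\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{t:rules}}

Fix $R$, let $j$ be large, and drop the index $j$. For $x,y\in\Omega_R$ with $\n{x-y}\le\delta$, put
\[
u=f(x)-f(y),\qquad t=\theta\n{x-y}^q ,
\]
so that $|u|\le L\delta$ and $0\le t\le\theta\delta^q$. We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants. In this appendix the constants $c$ and $C$, and the meaning of ``large $j$'', depend only on $n$, $\theta$, $q$, $L$, and the law of the noise in (N1) or the order and bound of the moment in (N2) on $\Omega_R$. Rule (B) additionally uses $\max_{\Omega_R}|f|$. The statement about uniformity follows from this observation.

\paragraph{A criterion for rules (A) and (D).}
Suppose that $a(x,y)=\exp\Lambda(u-t)$, where $\Lambda$ is $C^3$ on $[-c\eta,c\eta]$ and
\begin{equation}\label{eq:Lambda}
e^{\Lambda(0)}\asymp\alpha,\qquad\Lambda'(0)\asymp\eta^{-1},\qquad|\Lambda^{(i)}|\le C\eta^{-i}\ \text{ on }[-c\eta,c\eta]\quad(i=1,2,3).
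\end{equation}
Since $\delta/\eta\to0$, we then have $a\asymp\alpha$. Put $T=1/(2\Lambda'(0))$ and $w=e^{-f/T}$. Then
\[
\frac{w(x)a(x,y)}{w(y)a(y,x)}=e^{\epsilon},\qquad\epsilon=\Lambda(u-t)-\Lambda(-u-t)-2\Lambda'(0)u .
\]
Taylor expansion about $-t$ gives $\epsilon=2u(\Lambda'(-t)-\Lambda'(0))+O(|u|^3\eta^{-3})$. By \eqref{eq:sched},
\[
|\epsilon|\le C\bigl(\delta^{1+q}\eta^{-2}+\delta^3\eta^{-3}\bigr)\le C\delta^2\eta^{3n+1}.
\]
Define
\[
b(x,y)=\frac{\min\{w(x)a(x,y),\,w(y)a(y,x)\}}{w(x)}=a(x,y)\min\{1,e^{-\epsilon}\}.
\]
Then (i) and (ii) of Assumption~\ref{ass:bal} hold, and (iii) holds with $\zeta=C\alpha\delta^2\eta^{3n+1}$. Since $N\zeta=C\eta$ is summable over the stages, the assumption follows from \eqref{eq:Lambda}.

\paragraph{Rule (A).}
Let $\bar\xi,\bar\xi'$ be independent averages of $p=\eta^{-2}$ copies of $\xi$, and let $\Psi_p$ be the distribution function of $\sqrt p\,(\bar\xi'-\bar\xi)$. Then $a(x,y)=\Psi_p((u-t)/\eta)$. The characteristic function of $\Psi_p$ is $|\varphi(s/\sqrt p)|^{2p}$, where $\varphi$ is that of $\xi$.

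We have $|\varphi(s)|^2=1-\sigma^2s^2+o(s^2)$ near $0$. Also $|\varphi(s)|<1$ for $s\ne0$, because otherwise $|\varphi|$ would be periodic. Together with the decay at infinity, this gives $\beta'>0$ such that $|\varphi(s)|^2\le(1+s^2)^{-\beta'}$ for all $s$. Fix $p_0\ge2/\beta'$. For $p\ge p_0$,
\[
|\varphi(s/\sqrt p)|^{2p}\le(1+s^2/p)^{-\beta'p}\le(1+s^2/p_0)^{-2}.
\]
By Fourier inversion, $\Psi_p$ is $C^3$ and its first three derivatives are bounded uniformly in $p\ge p_0$. By dominated convergence, $\Psi_p'(0)\to1/(2\sigma\sqrt\pi)$. By symmetry $\Psi_p(0)=1/2$, so $\Psi_p\ge1/4$ on a fixed neighborhood of $0$. Hence $\Lambda(v)=\log\Psi_p(v/\eta)$ satisfies \eqref{eq:Lambda}.

\paragraph{Rule (D).}
Here $\Lambda(v)=\log\Phi\bigl(v/(\sqrt2\sigma)-1/\eta\bigr)$, so $e^{\Lambda(0)}=\alpha$. The function $h=\Phi'/\Phi$ satisfies the Mills ratio bounds $|z|\le h(z)\le|z|+1/|z|$ for $z<0$. From $h'=-h\,(z+h)$ and $h''=-h'(z+h)-h\,(1+h')$ we get $|h'|\le2$ and $|h''|\le C|z|$ for $z\le-1$. This gives \eqref{eq:Lambda}.

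\paragraph{A criterion for rules (B) and (C).}
In both rules the shift has the form $\eta(W_k-\kappa)$. Suppose that to each point $x$ we associate an event $\mathcal O_x$, determined by the samples at $x$, such that
\begin{equation}\label{eq:window}
\hat F(x)-\hat F(y)\le\kappa\eta\qquad\text{on }\mathcal O_x\cap\mathcal O_y .
\end{equation}
On this event, the probability of success given the samples is $\exp\bigl(-\kappa+(\hat F(x)-\hat F(y)-t)/\eta\bigr)$. Let $b(x,y)$ be the probability that $\mathcal O_x\cap\mathcal O_y$ occurs and the trial succeeds. By independence,
\[
b(x,y)=e^{-\kappa-t/\eta}\,U(x)V(y),\qquad U(x)=\me\bigl[e^{\hat F(x)/\eta};\mathcal O_x\bigr],\quad V(x)=\me\bigl[e^{-\hat F(x)/\eta};\mathcal O_x\bigr].
\]
With $w=V/U$, the product $w(x)b(x,y)=e^{-\kappa-t/\eta}V(x)V(y)$ is symmetric in $x$ and $y$. Suppose also that
\begin{equation}\label{eq:UV}
U\asymp e^{f/\eta},\qquad V\asymp e^{-f/\eta}\qquad\text{on }\Omega_R .
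\end{equation}
Then $w\asymp e^{-2f/\eta}$ and $b\asymp e^{-\kappa}\asymp\alpha$. So (i) and (ii) of Assumption~\ref{ass:bal} hold with $T=\eta/2$, and (iii) holds with $\zeta=2\sup_{x\in\Omega_R}(1-\Pb(\mathcal O_x))$.

To check these conditions we use the inequality of von Bahr and Esseen \cite{vbe}: for independent centered variables $Z_i$ and $r\in[1,2]$, one has $\me|\sum_iZ_i|^r\le2\sum_i\me|Z_i|^r$. Under (N2) it gives
\begin{equation}\label{eq:vbe}
\Pb\bigl(|\bar F_p(x)-f(x)|>\eta\bigr)\le Cp^{1-r}\eta^{-r}\qquad(x\in\Omega_R).
\end{equation}

\paragraph{Rule (B).}
Here $\kappa=2\eta^{-2}$ and $|\hat F|\le1/\eta$. So \eqref{eq:window} holds with $\mathcal O_x$ the sure event, and $\zeta=0$. For large $j$ we have $|f|\le1/\eta$ on $\Omega_R$. The projection then does not increase the error, and $|\hat F(x)-f(x)|\le2/\eta$ always. Since $p\ge\exp(\eta^{-3})$, the probability in \eqref{eq:vbe} is at most $\exp(-2\eta^{-2})$ for large $j$. Therefore
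\[
\frac1{2e}\le\me\exp\bigl(\pm(\hat F(x)-f(x))/\eta\bigr)\le e+1 ,
\]
which is \eqref{eq:UV}.

\paragraph{Rule (C).}
Here $\kappa=3$, and we take $\mathcal O_x=\{|\hat F(x)-f(x)|\le\eta\}$. Then \eqref{eq:window} holds as soon as $L\delta\le\eta$. By \eqref{eq:vbe}, each of the averages has an error above $\eta$ with probability at most $C\eta^{r-1}\le1/4$. There are $m\ge16\log N$ averages, and $\mathcal O_x$ can fail only if at least half of them have such an error. By Hoeffding's inequality, $1-\Pb(\mathcal O_x)\le e^{-m/8}\le N^{-2}$. This gives \eqref{eq:UV} and $N\zeta\le2/N$, which is summable over the stages. \qed

\end{document}
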